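# Charged Dilaton Black Holes with a Liouville Potential: Existence and Asymptotics for All Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension $n\ge4$, the couplings for which Einstein-Maxwell-dilaton gravity with a Liouville potential has static spherical charged black holes. For a negative potential they exist everywhere outside an explicit gap in the coupling plane. For a positive potential the plane splits into three regions, with no black holes, with a cosmological horizon, or with an infinite exterior. Every exterior that reaches infinite area approaches one of five power laws, and we find exactly when each occurs.

## 1. Introduction

A dilaton with an exponential potential has no vacuum in which to settle, so its black holes cannot in general be asymptotically flat or (anti-) de Sitter [1]. Chan, Horne and Mann [2] showed that regular charged black holes can exist nonetheless, with a dilaton that grows logarithmically. Their method needs a special relation between the couplings. In this paper we remove that restriction.

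The action is

$$
\int \mathrm d^nx\sqrt{-g}\,\Big(\mathcal R-\frac4{n-2}(\nabla\phi)^2-2\Lambda e^{2b\phi}-e^{-4a\phi/(n-2)}F^2\Big),\tag{1.1}
$$

with $n\ge4$, $\Lambda\neq0$ and $a\ne0$. Using $\phi\to-\phi$ we take $a>0$. We write

$$
d=n-2,\qquad \beta=\tfrac12\,db,\qquad \Delta=a+(d-1)\beta,\qquad c=d+a\beta-\beta^2 .\tag{1.2}
$$

The Liouville solutions of [2] lie on the three curves $\beta=1/a$, $\beta=-a/(d-1)$ and $\beta=-(d-1)/a$. Further exact solutions, again for special couplings, appear in [3,4,5]. For general couplings the closest work is by Poletti and Wiltshire [1]. They found the critical points of the static equations and their eigenvalues, but noted that this does not prove that a given asymptotic region is joined to a horizon. For $b=0$, black holes with $\Lambda<0$ were found numerically, and those with $\Lambda>0$ were excluded, in [6]. The global problem for general $(a,b)$ appears to have remained open.

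We consider electric solutions with $Q\ne0$,

$$
\mathrm ds^2=-U(r)\,\mathrm dt^2+\frac{\mathrm dr^2}{U(r)}+R^2(r)\,\mathrm d\Omega_d^2,\qquad F_{tr}=\frac{Q\,e^{4a\phi/d}}{R^d}.\tag{1.3}
$$

A *black hole* is a solution that is smooth at a radius $r_h$ where $U=0$, $U_r>0$, $R>0$ and $R_r>0$. Its exterior is *open* if $U>0$ on $(r_h,\infty)$ and $R\to\infty$. It is *closed* if the static region ends at a second smooth zero of $U$, a cosmological horizon. By the *gap* we mean the couplings with $\beta<0$, $\Delta>0$ and $c\le0$, that is,

$$
-\frac a{d-1}<\beta\le\frac{a-\sqrt{a^2+4d}}2 .\tag{1.4}
$$

The gap is empty unless $a>n-3$.

**Theorem.**

(i) *For $\Lambda<0$ there are no closed exteriors. Open exteriors exist if and only if $(a,\beta)$ lies outside the gap.*

(ii) *For $\Lambda>0$, closed exteriors exist if and only if $-a/(d-1)<\beta<0$. Open exteriors exist if and only if $\beta\le-a/(d-1)$. In the latter case there is one with charge $Q$ and horizon radius $R_h$ if and only if*

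$$
\Big(\frac{2\Lambda}{a\,d(d-1)}\Big)^{a}\Big(\frac{2Q^2}{|\beta|\,d(d-1)}\Big)^{|\beta|}R_h^{2\Delta}<(a+|\beta|)^{-(a+|\beta|)} .\tag{1.5}
$$

(iii) *In every open exterior, as $r\to\infty$,*

$$
\tfrac2d\,\phi=(p+o(1))\log R,\qquad U=R^{\nu+o(1)},\qquad R=r^{1/(1+p^2)+o(1)},
$$

*with $p$ and $\nu$ given by one row of Table 1. Each row occurs exactly under the conditions listed.*

(iv) *Suppose that neither $(\Lambda<0,\ \beta>a)$ nor $(\Lambda>0,\ \Delta<0)$ holds. Then the interior has $U<0$ all the way to a curvature singularity at $R=0$.*

The existence statements hold for every $\Lambda$ of the given sign. They hold for every $Q\neq0$ if $\Delta\ne0$, and for suitable $Q$ if $\Delta=0$.

**Table 1:** The possible asymptotics of an open exterior.

| Type | Leading terms | $p$ | $\nu$ | Occurs exactly when |
|---|---|---|---|---|
| I | potential | $-\beta$ | $2$ | $\Lambda<0$, $\beta^2\le1$, outside the gap |
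| II | potential, curvature | $-1/\beta$ | $2/\beta^2$ | $\Lambda<0$, $\beta^2>1$, $\Delta/\beta>0$ |
| III | charge, curvature | $(d-1)/a$ | $2p^2$ | $\Delta<0$ |
| IV | charge, potential | $d/(a-\beta)$ | $2(1+\beta p+p^2)$ | $\Lambda<0$, $\beta<a$, $\Delta>0$, outside the gap |
| V | all three | $(d-1)/a$ | $2p^2$ | $\Delta=0$ |

The power laws themselves are known. Types I–IV are the critical points $N$, $P$, $K$, $T$ of [1], whose eigenvalues involve $\Delta$ and $c$. Types I and IV are also the planar geometries of [7] and [8], and type V occurs in [2]. What is new is the proof that the list is complete, and the exact determination of which types are joined to a horizon.

The paper is arranged as follows. Section 2 puts the field equations in a convenient form and proves (iv). Section 3 determines the possible asymptotics. Sections 4 and 5 construct the solutions for $\Lambda<0$ and $\Lambda>0$. We close with a comparison to the exact solutions and some open questions.

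## 2. Field Equations

### 2.1 Horizons

Put $\psi=2\phi/d$, $\sigma=\log R$ and

$$
K=\frac{d-1}{R^2},\qquad W=-\frac{2\Lambda}{d}e^{2\beta\psi},\qquad E=\frac{2Q^2}{d}\frac{e^{2a\psi}}{R^{2d}} .
$$

Note that $W>0$ when $\Lambda<0$. In terms of

$$
X=R^dU\sigma_r,\qquad P=R^dU\psi_r,\qquad T=\tfrac12R^dU_r,
$$

the field equations [1,2] are

$$
X_r=R^d(K+W-E),\qquad P_r=R^d(aE-\beta W),\qquad T_r=R^d\big(W+(d-1)E\big),\tag{2.1}
$$

$$
R_{rr}=-R\,\psi_r^2 .\tag{2.2}
$$

Let $I_K=\int_{r_h}^rR^dK\,\mathrm dr$, and define $I_W$ and $I_E$ likewise. Then

$$
X=I_K+I_W-I_E,\qquad P=aI_E-\beta I_W,\qquad T=T_h+I_W+(d-1)I_E .\tag{2.3}
$$

The constant $T_h>0$ only fixes the scale of $t$ and $r$.

A prime will denote $R^dU\,\mathrm d/\mathrm dr$, so that $\sigma'=X$ and $\psi'=P$. The quantities $(\kappa,\omega,\varepsilon)=(I_K',I_W',I_E')=R^{2d}U\,(K,W,E)$ obey

$$
\kappa'=2\kappa\big(T+(d-1)X\big),\qquad \omega'=2\omega(T+dX+\beta P),\qquad \varepsilon'=2\varepsilon(T+aP).\tag{2.4}
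$$

Given (2.1), equation (2.2) is equivalent to

$$
\kappa+\omega-\varepsilon=2TX+(d-1)X^2-P^2 .\tag{2.5}
$$

The difference of the two sides is constant by (2.3) and (2.4), and it vanishes at a horizon.

Near $r_h$, the ratios $X/U$ and $P/U$ are quotients of averages over $[r_h,r]$ with nonvanishing denominator. The integral equations for $(\sigma,\psi)$ are therefore a contraction on a short interval. Each pair $(R_h,\psi_h)$ gives a unique local solution, which is analytic and depends continuously on the data.

By (2.2), $R$ is concave, so an open exterior has $X>0$ throughout. If $R_r$ starts positive and has a zero, then $\psi$ is not constant. By analyticity $R_r$ is then strictly decreasing and changes sign. Hence the vanishing of $X$ somewhere in the static region is an open condition on the data, and its position varies continuously.

We shall follow the ratios

$$
x=E/K=e^{2g},\qquad y=W/K,\qquad |y|=e^{2z},\qquad f=g-z .
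$$

The condition $R_r(r_h)>0$ says that $\Sigma=1+y-x$ is positive at the horizon. From the definitions,

$$
|y|^a\,x^{-\beta}=\text{const}\cdot R^{2\Delta}.\tag{2.6}
$$

With $x_*=(d-1)/(d-1+a^2)$ and $\bar c=c+(a-\beta)^2=d+a(a-\beta)$, equations (2.1) give

$$
g''=(d-1+a^2)(x-x_*)\kappa-(d-1+a\beta)\omega,\tag{2.7}
$$

$$
z''=\kappa+(1-\beta^2)\omega+(a\beta-1)\varepsilon,\tag{2.8}
$$

$$
f''=-d\kappa-c\,\omega+\bar c\,\varepsilon .\tag{2.9}
$$

When $\beta\Lambda<0$ and $\beta<a$, the equation $aE=\beta W$ has one root $\psi_1(R)$, and $P_r$ has the sign of $\psi-\psi_1(R)$. If $\Lambda>0$ and $\beta<0$, then $\Sigma$ is strictly concave in $\psi$ at fixed $R$. Its maximum is at $\psi_1(R)$ and equals

$$
\Sigma_{\max}(R)=1-(a+|\beta|)\Big(\frac{|y|^ax^{|\beta|}}{a^a|\beta|^{|\beta|}}\Big)^{1/(a+|\beta|)}.\tag{2.10}
$$

By (2.6), $\Sigma_{\max}$ is nondecreasing in $R$ when $\Delta\le0$. Condition (1.5) is the statement $\Sigma_{\max}(R_h)>0$.

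### 2.2 Ends at finite $r$

**Lemma 1.** *Follow a black hole from $r_h$ in either direction, with $R_r>0$ and $U\ne0$. Suppose that $R$ stays away from zero and that the solution cannot be continued past a finite $r_1$ with $U\neq0$. Then $U,X,P\to0$ at $r_1$, and $T$ has a limit $T_1\le0$.*

*Proof.* The function $u=R_r$ is positive, monotone and integrable. If $u$ is bounded, (2.2) bounds $\int\psi_r^2\,\mathrm dr$, and hence $\psi$. Otherwise we use $\mathrm d\log u/\mathrm d\sigma=-(\mathrm d\psi/\mathrm d\sigma)^2$ and the Cauchy–Schwarz inequality to get $\psi=O(\sqrt{\log u})$, so that $W,E=O(u)$.

In both cases the right sides of (2.1) are integrable. Thus $X$, $P$, $T$ and $U$ converge, and $U$ is Lipschitz. The limit of $U$ is zero, since otherwise the solution would continue. The sign of $U$ gives $T_1\le0$.

Since $|r-r_1|u\to0$, we have $X=R^{d-1}Uu\to0$. If $P$ had a nonzero limit, (2.2) would give $|u_r|\ge\text{const}/(r-r_1)^2$, and $u$ would not be integrable. ∎

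**Lemma 2.** *Suppose that $X=P=0$ and $T\le0$ at some $r_1\ne r_h$. If $r_1>r_h$, then $\Lambda>0$ and $\beta<0<\Delta$. If $r_1<r_h$, then either $(\Lambda<0,\ \beta>a)$ or $(\Lambda>0,\ \Delta<0)$.*

*Proof.* By (2.3), $\beta\neq0$ and

$$
I_W=\frac a\beta I_E,\qquad I_K=\Big(1-\frac a\beta\Big)I_E,\qquad 0>T_1-T_h=\frac\Delta\beta I_E .
$$

The first relation gives $\beta\Lambda<0$. Both $I_K$ and $I_E$ have the sign of $r_1-r_h$, so the other two relations give the claim. ∎

This extends an argument of [6], and it proves the necessary condition for closed exteriors in (i) and (ii).

It also proves (iv). Inside the horizon $R_r\ge R_r(r_h)>0$, so the region $U<0$ ends at finite $r$. Under the hypothesis of (iv), Lemmas 1 and 2 force $R\to0$ there. The sectional curvature $(1-UR_r^2)/R^2\ge R^{-2}$ then diverges. So does the Kretschmann scalar, which for (1.3) is a sum of squares that includes this one.

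### 2.3 Energy functions

Where $X>0$ we use $\sigma$ as the independent variable, denoted by a dot. Put

$$
p=\dot\psi=P/X,\qquad (k,w,v)=(\kappa,\omega,\varepsilon)/X^2,\qquad S=k+w-v=\dot X/X .
$$

By (2.5), $\dot U/U=2T/X=S+p^2-(d-1)$. The equations become

$$
\dot p=-kp-w(p+\beta)+v(p+a),\qquad \frac{\dot k}k=m_K-S,\qquad \frac{\dot w}w=m_W-S,\qquad \frac{\dot v}v=m_E-S,\tag{2.11}
$$

where

$$
m_K=p^2+d-1,\qquad m_W=p^2+2\beta p+d+1,\qquad m_E=p^2+2ap-d+1 .
$$

Fix a constant $p_*$, and put $q=p-p_*$ and $m=m_K(p_*)$. From (2.11),

$$
(q^2+S)^{\displaystyle\cdot}=-S(q^2+S)+k\,m_K(p_*)+w\,m_W(p_*)-v\,m_E(p_*).\tag{2.12}
$$

Let $\rho>0$ satisfy $\dot\rho/\rho=S-q^2-m$, and set $\mathcal G=\rho\,(q^2+S)$. We need two choices.

For $p_*=(d-1)/a$ we have $\dot g=aq$, and we may take $\rho=x^\gamma/k$ with $\gamma=(d-1)/a^2$. Then

$$
\mathcal G_A=\rho q^2+x^\gamma(1+y-x),\qquad \dot{\mathcal G}_A=-q^2(\mathcal G_A+m\rho)+\frac{2\Delta}a\,x^\gamma y .\tag{2.13}
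$$

For $p_*=-1/\beta$ and $\Lambda<0$ we have $\dot z=\beta q$, and we may take $\rho=y^{-1/\beta^2}/k$. Then

$$
\mathcal G_B=\rho q^2+y^{-1/\beta^2}(1+y-x),\qquad \dot{\mathcal G}_B=-q^2(\mathcal G_B+m\rho)+\frac{2\Delta}\beta\,y^{-1/\beta^2}x .\tag{2.14}
$$

Each is the energy of a damped particle. Monotone functions of this kind are familiar from Böhm's work on Einstein metrics [9]. The charge contributes with the opposite sign, so neither function suffices alone.

In what follows, "has a limit" allows the values $\pm\infty$.

**Lemma 3.** *Let $\zeta=g$ or $\zeta=z$, with the corresponding $\mathcal G$. Suppose that for large $\sigma$*

$$
\mathcal G>0,\qquad \dot{\mathcal G}\le-q^2(\mathcal G+m\rho)+\eta\,\mathcal G,
$$

*with $\eta\ge0$ integrable. Suppose also that $\mathcal G-\rho q^2-\Psi(\zeta)\to0$ along times at which $\zeta$ is bounded, where $\Psi$ is analytic and not constant. Then $\zeta$ has a limit as $\sigma\to\infty$.*

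*Proof.* Since $\dot{\mathcal G}\le\eta\mathcal G$, the function $\mathcal G$ has a finite limit $\mathcal G_\infty$. Using $\mathcal G+m\rho\ge2\sqrt{m\rho\mathcal G}$ we find

$$
(\sqrt{\mathcal G}\,)^{\displaystyle\cdot}\le-\sqrt{m\rho}\,q^2+\tfrac12\eta\sqrt{\mathcal G}.
$$

Hence $\int\sqrt{\rho q^2}\,|\mathrm d\zeta|<\infty$. If $\zeta$ had no limit, it would cross some interval infinitely often. On these crossings $\rho q^2\to\mathcal G_\infty-\Psi(\zeta)$ uniformly, and this function is not identically zero. Every late crossing would add a fixed amount to the integral, a contradiction. ∎

## 3. Asymptotic Behavior

We say that *the ratios converge* if $(K,W,E)/(K+|W|+E)$ has a limit $(K_0,W_0,E_0)$. We first show that this forces power-law behavior, and then that it holds in every open exterior.

We repeatedly use one elementary fact. A function with no limit has arbitrarily late local maxima approaching its limit superior, and local minima approaching its limit inferior.

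### 3.1 Consequences of convergence

Let $J=T_h+I_K+|I_W|+I_E$. In the exterior $|X|,|P|,|T|\le CJ$. Then (2.4) gives $J''\le CJJ'$, and so $J'\le CJ^2$, with $C$ denoting various constants.

If $r\to\infty$ with $R$ increasing, then $I_K\to\infty$ and hence $J\to\infty$. Since $\mathrm d\sigma/\mathrm dJ=X/J'\ge X/(CJ^2)$,

$$
\liminf X/J>0\quad\Longrightarrow\quad R\to\infty .\tag{3.1}
$$

**Lemma 4.** *Suppose that $U>0$ and $X>0$ on $(r_h,\infty)$, and that the ratios converge. Put $X_0=K_0+W_0-E_0$.*

(a) *If $X_0>0$, then $R\to\infty$ and $(p,k,w,v)$ has a finite limit.*

(b) *If $(\Lambda<0,\ \beta<a)$ or $(\Lambda>0,\ \Delta\le0)$, then $X_0>0$.*

*Proof.* By (2.3) and l'Hôpital's rule,

$$
X/J\to X_0\ge0,\qquad P/J\to P_0=aE_0-\beta W_0,
$$

and $T/J$ converges too. If $X_0>0$, then (3.1) applies, and $p=P/X$ and $S=2T/X+d-1-p^2$ converge. Hence $(k,w,v)\to(K_0,W_0,E_0)\lim S/X_0$. This proves (a).

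Suppose $X_0=0$. Dividing (2.5) by $J^2$ and using $J'\le CJ^2$ gives $P_0=0$. Thus $K_0+W_0=E_0$ and $aE_0=\beta W_0$.

For $\Lambda<0$ this requires $0<W_0\le E_0$, and so $\beta\ge a$. For $\Lambda>0$ and $\Delta\le0$ all three limits must be nonzero. Then $x$ and $y$ converge to a point with $ax=\beta y$ and $\Sigma=0$, so $\Sigma_{\max}\to0$. But $\Sigma_{\max}$ is positive at the horizon and nondecreasing. This proves (b). ∎

**Lemma 5.** *For the couplings in Lemma 4(b), any black hole with $U>0$ and $X>0$ on $(r_h,\infty)$ has an open exterior.*

*Proof.* Suppose that $R$ is bounded, and therefore convergent. If $\beta\Lambda\ge0$, then $P>0$ and $\psi$ is monotone. Otherwise $\psi''$ has the sign of $\psi-\psi_1(R)$. Local maxima of $\psi$ then lie at or below $\psi_1(R)$ and local minima at or above it, and $\psi_1(R)$ converges.

In both cases $\psi$ has a limit, so the ratios converge. Lemma 4 then gives $R\to\infty$, a contradiction. ∎

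### 3.2 Convergence of the ratios

Consider an open exterior.

**(a) $\Delta=0$, either sign of $\Lambda$.** By (2.6), $y$ is a function of $x$. With $p_*=(d-1)/a$, equation (2.12) shows that $X(q^2+S-m)$ is constant. Its horizon value is $2T_h>0$, so $\mathcal G_A>0$. Lemma 3 applies with $\eta=0$. Thus $g$ has a limit and the ratios converge.

**(b) $\Lambda<0$, $\Delta\neq0$.** We first show that either the ratios converge, or else $x\to0$ and one of $\beta\ge0$, $\Delta<0$ holds.

If $\beta\ge0$ and $E=o(K+W)$, then $x\to0$. Indeed, (2.3) gives $X\sim J$ and $\limsup p\le0$, so $\dot g=ap-(d-1)$ is eventually below a negative constant. There are now three cases.

*Case $\beta\ge a$.* By (2.6), $(E/K)^{\beta-a}(E/W)^a\to0$. Hence $E=o(K+W)$, and $x\to0$.

*Case $\beta<a$, $\Delta>0$.* Here $\bar c>0$, and (2.6) reads $x^{a-\beta}=\text{const}\cdot R^{2\Delta}e^{2af}$. Thus $\kappa=o(\varepsilon)$ along times at which $f$ is bounded below.

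Suppose $f$ has no limit. At its late local maxima, (2.9) gives $c>0$ and $\limsup e^{2f}\le c/\bar c$. At its local minima, (2.9) gives $e^{2f}\ge c/\bar c$. This is a contradiction, so $f$ has a limit.

If the limit is not $-\infty$, then $K=o(E)$ and the ratios converge. If it is $-\infty$, then $E=o(W)$. For $\beta\ge0$ this gives $x\to0$. For $\beta<0$, (2.6) gives $y\to\infty$, and the ratios converge.

*Case $\Delta<0$.* Here $\beta<0$, and (2.6) shows that $y\to0$ along times at which $g$ is bounded below.

Suppose $g$ has no limit. At its late local maxima, (2.7) gives $\limsup x\le x_*<1$. So eventually $\mathcal G_A>0$, and the last term in (2.13) is negative. Lemma 3, with $\Psi=x^\gamma(1-x)$ and $\eta=0$, gives a contradiction. Hence $g$ has a limit. Either $x\to0$, or $y\to0$ and the ratios converge.

It remains to show that $z$ has a limit when $x\to0$. For $\beta^2\le1$, (2.8) gives $z''>0$ eventually, which suffices.

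For $\beta^2>1$ we have $\Delta/\beta>0$ in the cases that arise. Once $x\le\frac12$,

$$
\mathcal G_B\ge y^{-1/\beta^2}\big(\tfrac12+y\big),
$$

and the last term in (2.14) is at most $\eta\,\mathcal G_B$ with $\eta=4\Delta x/\beta$. Since $\eta\to0$, we get $\log\mathcal G_B\le o(\sigma)$. The lower bound on $\mathcal G_B$ then gives $z=o(\sigma)$. Now (2.6) gives $g=-(\Delta/\beta+o(1))\sigma$, so $\eta$ is integrable. Lemma 3 applies with $\Psi=y^{-1/\beta^2}(1+y)$, and the ratios converge.

**(c) $\Lambda>0$, $\Delta\ne0$.** We cannot have $|y|+x\to\infty$. That would give $S\le-k$ eventually, so $\dot k\ge k^2$, and $k$ would diverge at finite $\sigma$.

This excludes $\Delta>0$. If $\beta\ge0$, then $P>0$ and $|y|\propto R^2e^{2\beta\psi}\to\infty$. If $\beta<0<\Delta$, then $|y|^ax^{|\beta|}\to\infty$ by (2.6).

Now let $\Delta<0$. We claim that $g$ is bounded below. Choose

$$
0<p_0<\min\{|\beta|,\ 1/|\beta|,\ (d-1)/a\},\qquad \delta=\frac{p_0}{2(a+p_0)} .
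$$

The region $\{p<p_0,\ x\le\delta\}$ is forward invariant, because $\dot g<0$ in it and (2.11) gives $\dot p\le-kp_0/2$ at $p=p_0$. In this region $\dot z=1-|\beta|p$ exceeds a positive constant, so $|y|\to\infty$. The solution therefore never enters it.

It follows that $p\ge p_0$, and hence $\dot g>-(d-1)$, wherever $x\le\delta$. If $g$ were unbounded below, there would be arbitrarily long $\sigma$-intervals on which $x\le\delta$.

We have $\dot I_K=kX$ and $(\log kX)^{\displaystyle\cdot}=p^2+d-1$. Integrating from the horizon gives $\dot I_K\ge(d-1)I_K$. Also $I_E<I_K$, because $X>0$ and $I_W<0$. At the end of such an interval of length $\ell$,

$$
I_E\le\big(e^{-(d-1)\ell}+\delta\big)I_K<2\delta I_K
$$

if $\ell$ is large. Then

$$
P-p_0X=(a+p_0)I_E-p_0I_K-(|\beta|-p_0)|I_W|<0 ,
$$

which contradicts $p\ge p_0$. This proves the claim.

By (2.6), $y\to0$. By (2.7), late local maxima of $g$ have $x\le x_*+o(1)$ and late local minima have $x\ge x_*-o(1)$. So $g$ has a limit, and the ratios converge.

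### 3.3 The five types

In every open exterior $X_0>0$. This follows from Lemma 4(b), except for $\Lambda<0$ and $\beta\ge a$, where we found $E_0=0$ and so $X_0=1$.

Hence $(p,k,w,v)$ converges to an equilibrium of (2.11). None of $k,w,v$ vanishes along the solution. At the limit we must therefore have

$$
m_K,\ m_W,\ m_E\le S,
$$

with equality for each of $k,w,v$ whose limit is nonzero. In particular $S\ge m_K>0$, so $k$ and $w$ cannot both vanish. If only $k$ is nonzero, then $p=0$ and $m_W>m_K$, which is not allowed.

When $\Delta=0$, (2.6) does not allow exactly two nonzero limits. The remaining possibilities are as follows.

**I. Only $w\ne0$.** Then $p=-\beta$ and $w=S>0$, so $\Lambda<0$. The inequalities give $\beta^2\le1$ and $c\ge0$.

**II. Only $k,w\neq0$.** Then $p=-1/\beta$, $k=(\beta^2-1)w$ and $S=\beta^2w$. So $\Lambda<0$ and $\beta^2>1$. The inequality $m_E\le m_K$ gives $\Delta/\beta>0$.

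**III. Only $k,v\neq0$.** Then $p=(d-1)/a$ and $x\to x_*$. The inequality $m_W\le m_K$ gives $\Delta<0$.

**IV. Only $w,v\neq0$.** Then $p=d/(a-\beta)$ and $c\,w=\bar c\,v$. Since $w>v>0$ and $\bar c>c$, we have $\Lambda<0$, $c>0$ and $E/W\to c/\bar c$. The inequality $m_K\le m_W$ reads $\Delta/(a-\beta)>0$, which forces $\Delta>0$ and $\beta<a$.

**V. All three nonzero.** Then $p=(d-1)/a$ and $\Delta=0$.

The only candidate in the gap is type I on the edge $c=0$, where $\beta^2<1$. For such a solution $\dot g\to1-\beta^2>0$, so $K=o(E)$. Integrating (2.9) gives

$$
f'=-d\,I_K+\bar c\,I_E\to+\infty .
$$

This contradicts $E/W\to0$. There are thus no open exteriors in the gap.

Finally, $\dot U/U\to\nu=S+p^2-(d-1)$, and (2.2) gives $(\log R_r)^{\displaystyle\cdot}=-p^2$. These yield the exponents in Table 1. All the necessity statements in the theorem are now proved, including (1.5), which follows from $\Sigma>0$ at the horizon.

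## 4. Solutions with $\Lambda<0$

By Lemmas 1 and 2, a solution whose $X$ never vanishes extends to $r=\infty$ with $U>0$. Let $\Delta\ne0$, with $(a,\beta)$ outside the gap. For fixed $Q$ and $\Lambda$, the horizon values $(x_h,y_h)$ can be any positive pair, by a unique choice of $(R_h,\psi_h)$.

### 4.1 Types I and II

To each pair of couplings we assign an open region within $X>0$.

**(A)** If $\beta\ge0$, or if $\Delta<0$ and $d-1+a\beta\ge0$, take
$$\{x<x_*,\ g'<0\}.$$
It is forward invariant, since $g''<0$ there by (2.7).

**(B)** If $\beta<0<\Delta$, so that $c>0$, take
$$\{E/W<c/\bar c,\ f'<0\}.$$
It is forward invariant, since $f''<0$ there by (2.9).

**(C)** If $\Delta<0$ and $d-1+a\beta<0$, so that $\beta<-1$, take
$$\{x<x_*,\ \mathcal G_A<\Psi_*\},\qquad \Psi_*=x_*^\gamma(1-x_*).$$
It is forward invariant, since $\mathcal G_A$ is positive and decreasing there, while $x=x_*$ would require $\mathcal G_A>\Psi_*$.

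In each region $X'/J'$ is bounded below by a positive constant. So $X$ stays positive, and by (3.1) the exterior is open.

Its type is I or II. In (A), $x$ decreases from below $x_*$, which excludes III and IV. In (B), $E/W$ decreases from below $c/\bar c$, which excludes IV. In (C), type III would give $\mathcal G_A\to\Psi_*$. By Section 3.3, the type is I for $\beta^2\le1$ and II for $\beta^2>1$.

At the horizon $g'=f'=0$ and $\rho q^2=0$. The solution therefore enters its region at once if, respectively,

$$
x_h<x_*;\qquad \frac{x_h}{y_h}<\frac c{\bar c};\qquad x_h<x_*\ \text{ and }\ x_h^\gamma(1+y_h-x_h)<\Psi_* .\tag{4.1}
$$

For every $y_h>0$, these conditions hold for all small $x_h>0$. This gives two-parameter families of black holes of types I and II.

Conversely, every solution of type I or II eventually lies in its assigned region:

- In (A), $x\to0$, and $\dot g$ tends to $-(d-1+a\beta)$ for type I or to $-\Delta/\beta$ for type II. Both limits are negative. For type I with $\Delta<0$, this uses $a|\beta|<(d-1)\beta^2\le d-1$.
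- In (B), the type is I and $\dot f\to-c<0$.
- In (C), the type is II and $\mathcal G_A\to0$.

By continuous dependence, the horizon data of types I and II form an open set.

### 4.2 Types III and IV

Let $\beta<a$, fix any $y_h>0$, and vary $x_h$ over $(0,1+y_h)$. The values giving type I or II form a nonempty open set. The values for which $X$ vanishes outside the horizon form an open set disjoint from it.

The second set is also nonempty. At $x_h=1+y_h$ we have $R_r(r_h)=0$, while $\psi_r(r_h)$ is a positive multiple of

$$
ax_h-\beta y_h=a+(a-\beta)y_h>0 .
$$

By (2.2), $R_r<0$ just outside the horizon. By continuity, $R_r$ changes sign for slightly smaller $x_h$.

Since an interval is connected, some $x_h$ belongs to neither set. Its solution has $X>0$ on $(r_h,\infty)$, and its exterior is open by Lemma 5. It is not of type I or II. By Section 3.3 it is of type III if $\Delta<0$, and of type IV if $\Delta>0$.

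### 4.3 The line $\Delta=0$

For given $\Lambda$, the pair $(x_h,y_h)$ now determines $Q^2$, and $g''/\kappa$ is a function of $g$ alone. Take $y_h>0$ small, and choose $x_h$ so that the right side of (2.7) vanishes. Then $x$ and $y$ are constant with $\Sigma>0$, and the exterior is open and of type V. These are the second family of Liouville solutions in [2].

If $\beta^2\le1$, then $d-1+a\beta\ge0$, so region (A) is again invariant. Data with $x_h<x_*$ give an open exterior in which $x$ decreases. Type V would require $\lim x\ge x_*$ by (2.7), so these solutions are of type I.

This completes the proof of (i), and of (iii) for $\Lambda<0$.

## 5. Solutions with $\Lambda>0$

### 5.1 Open exteriors

Let $\Delta\le0$, and fix $Q$ and $R_h$ satisfying (1.5). For $\Delta<0$ this holds for all large $R_h$, and for $\Delta=0$ it holds for small $|Q|$. The values of $\psi_h$ with $\Sigma>0$ form a nonempty bounded interval $(\psi_-,\psi_+)$ containing $\psi_1(R_h)$.

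Suppose that $X$ has a first zero in the static region. There $X_r\le0$, so

$$
\Sigma\le0<\Sigma_{\max}(R),
$$

and therefore $\psi\ne\psi_1(R)$. Let $\mathcal C_+$ and $\mathcal C_-$ be the sets of $\psi_h$ for which such a zero occurs, with $\psi>\psi_1(R)$ and $\psi<\psi_1(R)$ respectively. They are open and disjoint.

At $\psi_h=\psi_\pm$ we have $R_r(r_h)=0$ and $\psi_r(r_h)\ne0$, so $R_r<0$ just outside the horizon. For nearby data in the interval, the first zero of $X$ is close to the horizon. Hence $\mathcal C_\pm$ contains all $\psi_h$ in the interval near $\psi_\pm$.

Some $\psi_h$ therefore lies in neither set. Its solution has $X>0$ throughout the static region. By Lemmas 1 and 2, that region cannot end at finite $r$, since $\Delta\le0$. By Lemma 5 the exterior is open. It is of type III if $\Delta<0$ and of type V if $\Delta=0$.

### 5.2 Closed exteriors

Let $\beta<0<\Delta$, and fix $Q$ and $\Lambda$. Because $\Delta\ne0$, there are unique constants $(R_0,\psi_0)$ with $K+W=E$ and $aE=\beta W$. Together with

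$$
U_0=-\frac{\Delta}{\beta}E\,(1-r^2),\qquad -1\le r\le1,
$$

they solve (2.1) and (2.2). This is the charged Nariai solution, whose existence condition is known [1,10]. It has constant $R$, and we deform it into a black hole.

Let $\mathcal X$ be the Banach space of $\psi\in C^1[-1,1]$ with $(1-r^2)\psi_r\in C^1[-1,1]$. Take $\psi$ near $\psi_0$ and small $s_0,s_1$. Define $R$ by (2.2), with $R(0)=R_0+s_0$ and $R_r(0)=s_1$. Define $U$ by the third equation of (2.1), with $U(\pm1)=0$. Then $U/(1-r^2)$ is a positive $C^1$ function, and the map

$$
\mathcal F(\psi,s_0,s_1)=\Big(P_r-R^d(aE-\beta W),\ \int_{-1}^1R^d(K+W-E)\,\mathrm dr\Big)
$$

is smooth from an open subset of $\mathcal X\times\mathbb R^2$ to $C^0\times\mathbb R$.

A zero of $\mathcal F$ solves all the field equations. To see this, put $\mathcal C=X'-(\kappa+\omega-\varepsilon)$. By (2.2), $\mathcal C$ is the right side of (2.5) minus the left side. Differentiating gives

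$$
\mathcal C'=2\big(T+(d-1)X\big)\,\mathcal C,
$$

so $\mathcal C$ is a constant multiple of $\kappa$. Equivalently, $X_r-R^d(K+W-E)$ is a constant multiple of $R^dK$. Since $X(\pm1)=0$, the second component of $\mathcal F=0$ makes this constant vanish.

At $(\psi_0,0,0)$, the derivative of $R_0^{-d}\mathcal F$ with respect to $(\psi,s_0)$ is

$$
(\delta\psi,\delta s_0)\longmapsto\Big((U_0\,\delta\psi_r)_r-\mu\,\delta\psi+2daE\,\frac{\delta s_0}{R_0},\ \ \frac{4\Delta E}{\beta}\,\frac{\delta s_0}{R_0}\Big),
$$

where $\mu=2a^2E-2\beta^2W>0$.

The operator $\delta\psi\mapsto(U_0\delta\psi_r)_r$ maps $\mathcal X$ onto the continuous functions of mean zero, and its kernel is the constants. It is therefore Fredholm of index zero. Subtracting $\mu\,\delta\psi$ is a compact perturbation. The resulting operator is injective, as one sees by multiplying by $\delta\psi$ and integrating. It is thus invertible, and so is the whole derivative.

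The implicit function theorem gives a solution for each small $s_1>0$. It has $U>0$ on $(-1,1)$, simple zeros of $U$ at $r=\pm1$, and $R_r=s_1+O(s_1^2)>0$. By the local uniqueness of Section 2.1, it is analytic at both ends. So $r=-1$ is a black hole horizon and $r=1$ is a cosmological horizon. This completes the proof of the theorem.

## 6. Conclusions

We have found all couplings for which the action (1.1) has static spherical charged black holes with open or closed exteriors, and all possible asymptotics of the open ones. For $\Lambda<0$ and $a\le n-3$, which includes the four-dimensional string coupling $a=1$, black holes exist for every $b$. In four dimensions the gap is

$$
-a<b\le\tfrac12\big(a-\sqrt{a^2+8}\big).
$$

The four-dimensional magnetic case follows by duality, with $b\to-b$.

The exact solutions of [2] provide a check. In four dimensions:

- Their first family, with $b=1/a$ and $a<1$, is of type II. It has inner horizons, as (iv) allows.
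- Their second family is of type V.
- Their third family has $b=-1/a$. It is of type III for $a<1$. For $a>1$ it is of type I when $\Lambda<0$, and it has a cosmological horizon when $\Lambda>0$. At $a=1$, condition (1.5) reduces to their bound $4Q^2\Lambda<1$.

For $b=0$, the type I solutions establish the existence of the black holes seen numerically in [6]. Section 4.2 shows that, for each horizon radius, there is also a solution of type IV, with Lifshitz exponent $\nu/2=1+d^2/a^2$. More generally, type IV gives spherical black holes with hyperscaling violating exponents using a single Maxwell field. The exact spherical solutions of [11] use an additional vector field to support the horizon curvature.

Several questions are not settled here. We have not shown that the solutions obtained by shooting are unique, and (4.1) is only a sufficient condition on the horizon data. We have not treated degenerate event horizons, static regions in which $r\to\infty$ with $R$ bounded, or the region beyond a cosmological horizon. Dynamical stability also remains open, as does the corresponding classification for the two-term potentials of [2].

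## References

[1] S.J. Poletti and D.L. Wiltshire, *Phys. Rev.* **D50** (1994) 7260, gr-qc/9407021.

[2] K.C.K. Chan, J.H. Horne and R.B. Mann, "Charged Dilaton Black Holes with Unusual Asymptotics," gr-qc/9502042.

[3] R.-G. Cai, J.-Y. Ji and K.-S. Soh, *Phys. Rev.* **D57** (1998) 6547.

[4] S.S. Yazadjiev, "Non-asymptotically flat, non-dS/AdS dyonic black holes in dilaton gravity," gr-qc/0502024.

[5] C. Charmousis, B. Goutéraux and J. Soda, "Einstein-Maxwell-Dilaton theories with a Liouville potential," arXiv:0905.3337.

[6] S.J. Poletti, J. Twamley and D.L. Wiltshire, "Charged Dilaton Black Holes with a Cosmological Constant," hep-th/9412076; D.L. Wiltshire, *J. Austral. Math. Soc.* **B41** (1999) 198, gr-qc/9502038.

[7] H.A. Chamblin and H.S. Reall, "Dynamic dilatonic domain walls," hep-th/9903225.

[8] C. Charmousis, B. Goutéraux, B.S. Kim, E. Kiritsis and R. Meyer, "Effective Holographic Theories for low-temperature condensed matter systems," arXiv:1005.4690.

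[9] C. Böhm, "Non-compact cohomogeneity one Einstein manifolds," *Bull. Soc. Math. France* **127** (1999) 135.

[10] M. Montero, C. Vafa, T. Van Riet and G. Venken, "The FL bound and its phenomenological implications," arXiv:2106.07650.

[11] J.F. Pedraza, W. Sybesma and M.R. Visser, "Hyperscaling violating black holes with spherical and hyperbolic horizons," arXiv:1807.09770.
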